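# Bisimilarity of pushdown automata with d states is F_d-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of strong bisimilarity for pushdown automata with a fixed number $d\ge3$ of control states. The problem is complete for the fast-growing class $\mathbf F_d$, and hardness holds for normed automata. With two states the problem is elementary. The best previous bounds were membership in $\mathbf F_{d+4}$ and, for $d\ge4$, hardness for $\mathbf F_{d-1}$.

## 1. Introduction

A *pushdown automaton* (PDA) has a finite set $Q$ of states, a finite stack alphabet $\Gamma$, and finitely many rules $pX\xrightarrow{a}q\beta$, where $p,q\in Q$, $X\in\Gamma$, $\beta\in\Gamma^*$ and $a$ is an action. There are no silent actions. Such a rule gives the transitions $pX\gamma\xrightarrow{a}q\beta\gamma$ for all $\gamma\in\Gamma^*$. The PDA is *normed* if every configuration can empty its stack. Let $\mathrm{Bis}_d$ be the problem of deciding whether two given configurations of a given PDA with $d$ states are bisimilar.

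**Previous results.** Sénizergues [14] proved that PDA bisimilarity is decidable. Benedikt, Göller, Kiefer and Murawski [1] proved that it is nonelementary, even in the normed case. Jančar [6] proved Ackermann-hardness when deterministic silent steps are allowed. The best known bounds are as follows.

- Jančar and Schmitz [8] proved an Ackermannian upper bound, and that $\mathrm{Bis}_d\in\mathbf F_{d+4}$.
- Zhang, Yin, Long and Xu [16] proved Ackermann-hardness, and that $\mathrm{Bis}_d$ is $\mathbf F_{d-1}$-hard for $d\ge4$.
- $\mathrm{Bis}_1$ is elementary [2] and EXPTIME-hard [10].

These results leave a gap of five levels of the fast-growing hierarchy. They also leave open whether $\mathrm{Bis}_2$ and $\mathrm{Bis}_3$ are elementary. We improve both bounds so that they match.

**Main Theorem.**

1. *For every $d\ge3$, $\mathrm{Bis}_d$ is $\mathbf F_d$-complete. It is $\mathbf F_d$-hard already for normed PDA.*
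2. *$\mathrm{Bis}_2$ is decidable in elementary time.*

In particular, $\mathrm{Bis}_3$ is TOWER-complete. Three is thus the least number of states for which the conclusion of [1] holds. (We count states in the standard rule format above, as in [8, 16]. The format used in [1] is slightly different.)

**Methods and credit.** The lower bound uses Defender's forcing [9], one control state per counter as in [16], and weak computation of inverse Ackermann functions as in [12, 13]. We gain a level by using the difference between two readings of the stack as a queue, and not only as a counter.

The upper bound does not assume decidability. It draws on balancing and elimination of variables [7, 14, 15] and on self-bisimulations [3]. Lemma 3 adapts an idea of Göller and Parys [4, 5]: comparing a popping run with a bisimilar run can give a cyclic description of a bisimulation class. Our bound comes from measuring the sizes of equations instead of the lengths of games, and from showing that the last variable can be eliminated in a single round.

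## 2. Preliminaries

In the bisimulation game, Attacker moves in one of two configurations, and Defender answers with the same action in the other. A player who cannot move loses, and Defender wins infinite plays. Write $U\sim_kV$ if Defender can avoid losing for $k$ rounds. Since PDA are finitely branching, bisimilarity is ${\sim}=\bigcap_k{\sim_k}$.

A *class* is a $\sim$-class $[U]$ of configurations. Classes inherit transitions. A path of classes can be followed from any member of its first class.

We use the hierarchy of [11]. Writing $f^{(k)}$ for the $k$-th iterate of $f$, put
$$F_0(n)=n+1,\qquad F_{k+1}(n)=F_k^{(n+1)}(n).$$
For $k\ge2$, $\mathscr F_k$ consists of the functions computable in time bounded by a fixed iterate of $F_k$. So $\mathscr F_2$ is the class of elementary functions. For $d\ge3$,
$$\mathbf F_d=\bigcup_{p\in\mathscr F_{d-1}}\mathrm{DTIME}\big(F_d(p(n))\big).$$
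As usual, hardness for $\mathbf F_d$ is under many-one reductions in $\mathscr F_{d-1}$. TOWER is $\mathbf F_3$.

## 3. The lower bound

Fix $d\ge3$.

### 3.1 Word games

A *word game* is played on a finite graph with an initial node. It has registers $w_0,\dots,w_{d-1}$ holding words, which are initially empty. There are four kinds of nodes.

- At a *choice node*, its owner (Attacker or Defender) picks one of two successors.
- An *update node* has one successor. It executes $w_i:=w_{\pi(i)}u_i$ simultaneously for all $i$, for a specified map $\pi$ and specified nonempty words $u_i$.
- A *test node* $(i,j)$ ends the play. Defender wins if $w_i=w_j$, and Attacker wins otherwise.
- At a *target node*, Attacker wins.

Defender wins infinite plays. Choices among more than two options are built from binary ones.

**Lemma 1.** *From a word game one can compute in polynomial time a normed PDA with $d$ states and two configurations that are bisimilar iff Defender wins the game.*

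*Proof.* The states are $0,\dots,d-1$. The actions are the letters of the game and fresh actions $a,a_1,a_2,\#$.

For each nonempty prefix $u$ of an update word and each state $j$, take a stack symbol $\langle u,j\rangle$. For every state $p$ its rules are
$$p\langle ub,j\rangle\xrightarrow{b}p\langle u,j\rangle\quad(u\ne\varepsilon),\qquad p\langle b,j\rangle\xrightarrow{b}j .$$
For each update node $v$, take a symbol $Y_v$, and give $iY_v$ the same transition as $i\langle u_i,\pi(i)\rangle$.

Let $\sigma$ list the symbols $Y_v$ of the updates executed so far, with the latest on top. By induction, $i\sigma$ has a unique maximal path, and its label is the reversal of $w_i$. Hence $i\sigma\sim j\sigma$ iff $w_i=w_j$.

For each node $v$, take control symbols $L_v,R_v$. A position of the word game is represented by the pair $(0L_v\sigma,0R_v\sigma)$. The rules are as follows.

- Update node with successor $v'$: $0L_v\xrightarrow{a}0L_{v'}Y_v$ and $0R_v\xrightarrow{a}0R_{v'}Y_v$.
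- Test node $(i,j)$: $0L_v\xrightarrow{a}i$ and $0R_v\xrightarrow{a}j$.
- Target node: $0L_v\xrightarrow{a}0L_v$.
- Attacker's node with successors $v_1,v_2$: $0L_v\xrightarrow{a_i}0L_{v_i}$ and $0R_v\xrightarrow{a_i}0R_{v_i}$.
- Defender's node with successors $v_1,v_2$: take new control symbols $T_0,T_1,T_2$. Add $0L_v\xrightarrow{a}0T_j$ for $j=0,1,2$, and $0R_v\xrightarrow{a}0T_j$ for $j=1,2$. Add $0T_j\xrightarrow{a_i}0R_{v_i}$ if $i=j$, and $0T_j\xrightarrow{a_i}0L_{v_i}$ if $i\neq j$.

Finally, add $pS\xrightarrow{\#}0$ for every state $p$ and control symbol $S$. Every symbol can now be popped from every state, so the PDA is normed. Playing $\#$ makes the two configurations identical, and so loses for Attacker.

At a node of Defender, Attacker must move to $T_0$, since otherwise Defender can make the configurations identical. Defender then chooses $T_j$ with $j\in\{1,2\}$. For the same reason Attacker must play $a_j$, which leads to the pair representing $v_j$. The other rules simulate their nodes directly. ∎

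### 3.2 Counters and queues

Define the *counter*
$$\kappa_i=\begin{cases}|w_0|-|w_i|&\text{if $w_i$ is a prefix of $w_0$,}\\ \infty&\text{if neither of $w_i,w_0$ is a prefix of the other.}\end{cases}$$
Thus $\kappa_0=0$. Under the strategies below, one of these two cases always applies.

A *shift* is specified by a nonempty word $u$ and, for each $i\ge1$, a source $\pi(i)$ and an integer $\delta_i<|u|$. The defaults are $\pi(i)=i$ and $\delta_i=0$. Defender chooses words $u_i$ of length $|u|-\delta_i$, and the update
$$w_0:=w_0u,\qquad w_i:=w_{\pi(i)}u_i$$
is executed. Provided $\kappa_{\pi(i)}+\delta_i\ge0$, the new value of $\kappa_i$ is either $\kappa_{\pi(i)}+\delta_i$ or $\infty$. Defender can always obtain the former value. We call that choice *honest*.

Shifts with $u=00$ implement the instructions $\mathsf{inc}\ i$ and $\kappa_i:=\kappa_j$, including $\kappa_i:=0$. The instruction $\mathsf{dec}\ i$ lets Defender choose between the test $(i,0)$ and a shift with $\delta_i=-1$. An honest Defender takes the test exactly when $\kappa_i=0$, and then she wins.

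A *queue machine* has a deterministic finite control and starts with the one-letter queue $\diamond$. In each step it removes the first letter and appends one or two letters. To run it in register $j$, we keep its state in the game node and regard the word $z$ with $w_0=w_jz$ as its queue.

- $\mathsf{start}_j$ is the shift with $u=0\diamond$, $\pi(j)=0$ and $\delta_j=1$.
- In $\mathsf{step}_j$, Defender names a letter $b$. The machine's transition on $b$ determines its next state and the appended word $u$. We execute the shift with this $u$, with $\delta_j=|u|-1$, and with $u_j=b$.

An honest Defender names the actual first letter of the queue. The simulation is faithful as long as $\kappa_j$ is finite. Naming a wrong letter makes $\kappa_j=\infty$.

### 3.3 Detecting an infinite counter

The *counting machine* is a queue machine whose state is a carry bit $e$, initially $1$.

- On a bit $b$, it appends $(b+e)\bmod2$ and enters state $b\cdot e$.
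- On $\diamond$, it appends $\diamond$ if $e=0$ and $0\diamond$ if $e=1$, and enters state $1$.

Each rotation increments a binary number, and an overflow adds a bit. So the queue length is nondecreasing and unbounded, and it does not reach $m+2$ in fewer than $2^m$ steps.

We define programs $P_2,\dots,P_{d-1}$. The notation $\{\cdots\}^*$ is a loop in which Attacker decides before each iteration whether to continue. The queue machine in $P_2$ is the counting machine.
$$P_2:\quad \mathsf{start}_2;\ \ \{\mathsf{step}_2\text{ with }\mathsf{dec}\ 1\}^*;\ \ \kappa_1:=\kappa_2;\ \ \mathsf{dec}\ 1;\ \ \mathsf{dec}\ 1$$
$$P_{k+1}:\quad \kappa_{k+1}:=0;\ \ \{P_k;\ \mathsf{inc}\ (k+1)\}^*;\ \ \kappa_1:=\kappa_{k+1};\ \ \mathsf{dec}\ 1$$
Here "$\mathsf{step}_2$ with $\mathsf{dec}\ 1$" first offers Defender the test $(1,0)$ and then executes $\mathsf{step}_2$ with $\delta_1=-1$.

Put $A_2(m)=2^m$ and $A_{k+1}(m)=A_k^{(m+1)}(0)=A_k^{(m)}(1)$.

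**Lemma 2.** *Let $2\le k\le d-1$ and $m\ge0$.*

(a) *Suppose that on entering $P_k$ all counters are finite and $\kappa_1<A_k(m)$. If Defender is honest and the play completes $P_k$, then afterwards $\kappa_1<m$, and the counters $\kappa_i$ with $i>k$ are unchanged.*

(b) *There is a finite $t$ such that, if $\kappa_1\ge t$ on entering $P_k$, Attacker can ensure the following. Either he wins at a test, or the play completes $P_k$ with $\kappa_1\ge m$ and with no counter $\kappa_i$, $i>k$, decreased. No decrement is attempted on a zero counter.*

*Proof.* We use induction on $k$.

(a) In $P_2$, fewer than $2^m$ queue steps are completed. So $\kappa_2\le m+1$ after the loop, and $\kappa_1<m$ at the end.

In $P_{k+1}$, after $j\le m+1$ completed iterations we have $\kappa_{k+1}=j$ and $\kappa_1<A_k^{(m+1-j)}(0)$. This is impossible for $j=m+1$. So at most $m$ iterations are completed, and $\kappa_1<m$ at the end.

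(b) In $P_2$, choose $t$ such that the counting machine has queue length at least $m+2$ after $t$ steps. Attacker iterates $t$ times. Then $\kappa_2\ge m+2$, whether or not Defender has been honest.

In $P_{k+1}$, Attacker iterates $m+1$ times. A sufficient $t$ is found by applying the induction hypothesis $m+1$ times, from the last iteration to the first. After the loop, $\kappa_{k+1}\ge m+1$. ∎

### 3.4 The reduction

The functions $A_k$ are increasing and satisfy $A_k(m)\ge2^m\ge 2m$. Moreover,
$$2F_k(n)+3\le A_k(2n+3).\tag{1}$$
For $k=2$ this follows from $F_2(n)=2^{n+1}(n+1)-1$. The induction step is
$$2F_{k+1}(n)+3\le A_k^{(n+1)}(2n+3)\le A_k^{(n+1)}\big(A_k^{(n+2)}(1)\big)=A_{k+1}(2n+3).$$

Take a Turing machine running in time $F_d(p(n))$ with $p\in\mathscr F_{d-1}$, and an input of length $n$. Simulate it by a queue machine in the standard way. The queue machine writes the initial configuration and then performs one Turing machine step per rotation, lengthening the queue by a bounded amount each time. On acceptance it enters an accepting state. On rejection it rotates forever without further growth.

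The queue length is always $O(n+F_d(p(n)))$. By (1) and $A_d(m+1)\ge2A_d(m)$, it is less than $A_d(N)$ for some $N=2(n+p(n))+O(1)$.

The word game executes $\mathsf{start}_1$ for this queue machine and then repeats the following. If the machine's state is accepting, the play goes to a target. Otherwise Attacker chooses between $\mathsf{step}_1$ and an *audit*. The audit consists of $N+1$ consecutive copies of $P_{d-1}$, followed by a target.

Suppose the input is accepted. Attacker chooses steps as long as $\kappa_1$ is finite. Either the accepting state is reached, or $\kappa_1$ becomes $\infty$. In the second case he starts the audit and wins by $N+1$ applications of Lemma 2(b).

Suppose the input is rejected. Defender plays honestly. The accepting state is never reached, and she loses no test. Any audit starts with $\kappa_1<A_d(N)=A_{d-1}^{(N+1)}(0)$. By Lemma 2(a), completing the audit would give $\kappa_1<0$. So Defender wins.

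The game can be built in time polynomial in $N$. By Lemma 1, **$\mathrm{Bis}_d$ is $\mathbf F_d$-hard for normed PDA.**

## 4. The structure of bisimulation classes

The rest of the paper proves the upper bounds. This section establishes semantic facts. Section 5 defines certificates of bisimilarity, and Sections 6 and 7 show that small certificates exist.

Fix $d\ge2$ and an instance of $\mathrm{Bis}_d$. A *constant* is a number that depends only on the instance and is bounded by an elementary function of its size. That function may depend on $d$. For $n\ge2$, $\mathrm{poly}(n)$ denotes a quantity bounded by $n^C$ for some constant $C$ in this sense.

We assume $|\beta|\le2$ in every rule $pX\xrightarrow{a}q\beta$. This needs no extra states. Use as stack symbols the old symbols and the nonempty suffixes of right-hand sides, with rules $p[X\eta]\xrightarrow{a}q[\beta][\eta]$, omitting empty brackets. We also add a symbol $\bot$ with no rules, so that $p\alpha\bot\gamma\sim p\alpha$.

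The *height* of $p\alpha$ is $|p\alpha|=|\alpha|$. It changes by at most one in a step. For a class $W$, let $\mathrm{ht}(W)$ be the least height of a member. A *derivative* of a configuration is a configuration reachable from it in zero or more steps. The set of *exits* of $p\alpha$ is
$$\mathrm{Ex}(p\alpha)=\{r\in Q: p\alpha\to^*r\}.$$
The exits of a derivative of $p\alpha$ are among the exits of $p\alpha$.

Put $c=2^{d^2|\Gamma|}$. We use three standard facts.

- **(P1)** Each exit of $p\alpha$ is reachable in at most $c|\alpha|$ steps. Indeed, a shortest path $pX\to^*r$ has a binary derivation tree in which no triple (state, symbol, exit) repeats along a branch.
- **(P2)** A path of length at most $|\alpha|$ from $p\alpha\gamma$ is obtained by appending $\gamma$ to a path from $p\alpha$.
- **(P3)** If $r\gamma\sim_kr\gamma'$ for all $r\in\mathrm{Ex}(p\alpha)$, then $p\alpha\gamma\sim_{k+|\alpha|}p\alpha\gamma'$. Defender copies Attacker's moves until $\alpha$ has been removed.

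### 4.1 Building classes from other classes

A *decomposition* of a class is a member $pX\gamma$ of it. Its *children* are the classes $[r\gamma]$ with $r\in\mathrm{Ex}(pX)$.

Let $\mathcal A,\mathcal B$ be sets of classes. We say that $\mathcal A$ is *built from $\mathcal B$ at cost $n$* if there is a set $\mathcal C$ of at most $n$ classes such that

- $\mathcal A\subseteq\mathcal C\cup\mathcal B$, and
- each member of $\mathcal C$ has a decomposition with all children in $\mathcal C\cup\mathcal B$.

It is built *strictly* if moreover $\mathcal A\subseteq\mathcal C$. It has *rank at most $n$* if it is built from $\emptyset$ at cost $n$. We identify a class with its singleton.

- **(B1)** The class $[p\alpha\gamma]$ is built from $\{[r\gamma]:r\in\mathrm{Ex}(p\alpha)\}$ at cost $d|\alpha|$, strictly if $\alpha\ne\varepsilon$. Take for $\mathcal C$ the classes $[r\alpha''\gamma]$ with $\alpha=\alpha'\alpha''$, $\alpha''\neq\varepsilon$ and $r\in\mathrm{Ex}(p\alpha')$.
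- **(B2)** Building is transitive and compatible with unions, and the costs add. A composite is strict if either part is strict. Take the union of the sets $\mathcal C$.
- **(B3)** A set that is strictly built from itself at cost $n$ has rank at most $n$.
- **(B4)** If $W$ is strictly built from $\mathcal B$ at cost $n$ and $W\to W'$, then $W'$ is built from $\mathcal B$ at cost $n+2d$. Perform the step on the chosen decomposition of $W$ and use (B1).
- **(B5)** The number of classes of rank at most $n$ is bounded by an elementary function of $n$ and $|\Gamma|$.

To see (B5), describe $\mathcal C$ by a graph with at most $n$ vertices. Label each vertex by the pair $pX$ of its decomposition, and give it an $r$-labelled edge to the child for each exit $r$. If two sets have the same graph, then corresponding classes are $\sim_k$-equivalent for every $k$, by induction using (P3). So the graph determines the classes.

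### 4.2 Descents

A *block* is a path of length at most $c$ from $pX\gamma$ to $r\gamma$, obtained by appending $\gamma$ to a path $pX\to^*r$. A *descent* is a contiguous part of a concatenation of blocks.

**Lemma 3.** *There are constants $T,n_0$ with the following property. Let $U_0\to\dots\to U_T$ be a descent, and let $V_0\to\dots\to V_T$ be a path with $V_t\sim U_t$ and $|V_t|\ge|V_0|$ for all $t$. Then some $[U_t]$ has rank at most $n_0$.*

*Proof.* Put $L_d=c$ and, for $i=d-1,\dots,0$,
$$b_i=c^2(cL_{i+1}+1),\qquad L_i=b_i+(b_i+1)L_{i+1}.$$
Let $T=L_0$. By appending copies of $\bot$ to all $V_t$, we may assume $|V_0|>cT$.

We construct nested intervals $I_i=[t_i,t_i+L_i]$ for $0\le i\le d$, such that $t_{i+1}\ge t_i+b_i$ and $|V_t|\ge|V_{t_i}|$ for all $t\in I_i$. Take $t_0=0$. Given $t_i$, start at time $t_i+b_i$. As long as one of the next $L_{i+1}$ times has a smaller $V$-height, move to that time. The starting height is at most $|V_{t_i}|+b_i$. So there are at most $b_i$ moves, and all times examined lie in $I_i$. Let $t_{i+1}$ be the time at which we stop.

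Choose a time $t^*\in(t_d,t_d+c]$ at which a block ends, and write $U_{t^*}=p^*\gamma$. For $t\le t^*$ we have $U_t=p_t\alpha_t\gamma$, where the $p_t\alpha_t$ form a path ending in $p^*$. Each block removes one symbol, so
$$(t^*-t)/c\le|\alpha_t|\le t^*-t.$$
The $d+1$ sets $\mathrm{Ex}(p_{t_i}\alpha_{t_i})$ form a decreasing chain of nonempty subsets of $Q$. Hence for some $i<d$, the sets for $i$ and $i+1$ are the same set $P$.

Put $L=L_{i+1}$, and write $V_{t_i}=q\beta\rho$ with $|\beta|=cL+1$. Let
$$\mathcal A=\{[r\gamma]:r\in P\},\qquad\mathcal B=\{[r\rho]:r\in\mathrm{Ex}(q\beta)\}.$$

*The set $\mathcal A$ is strictly built from $\mathcal B$ at constant cost.* By the choice of $I_i$, we have $V_{t_{i+1}}=q'\beta'\rho$ for a derivative $q'\beta'$ of $q\beta$ with $cL+1\le|\beta'|\le cL+1+T$. Since $|\alpha_{t_{i+1}}|\le L$, each class in $\mathcal A$ is reachable from $U_{t_{i+1}}$ in at most $cL$ steps. Matching these steps from $V_{t_{i+1}}$ gives a member $q''\beta''\rho$ of that class. Here $q''\beta''$ is a derivative of $q\beta$, and $\beta''$ is nonempty and of length bounded by a constant. Apply (B1).

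*The set $\mathcal B$ is built from $\mathcal A$ at constant cost.* Each class in $\mathcal B$ is reachable from $V_{t_i}$ in at most $c(cL+1)=b_i/c\le|\alpha_{t_i}|$ steps. Match these steps from $U_{t_i}$ and apply (P2) and (B1). The exits involved lie in $P$.

By (B2) and (B3), the rank of $\mathcal A$ is bounded by a constant. Finally, $[U_{t^*}]\in\mathcal A$. ∎

**Lemma 4.** *There is a constant $K$ with the following property. Let $U_0\to\dots\to U_n$ be a descent with $n\ge1$, and let $U_0\sim q\alpha\rho$ with $1\le|\alpha|\le c+1$. Suppose none of $U_1,\dots,U_{n-1}$ is bisimilar to a configuration $r\rho$ with $r\in\mathrm{Ex}(q\alpha)$. Then $U_n\sim q'\beta\rho$ for some derivative $q'\beta$ of $q\alpha$ with $|\beta|\le K$.*

*Proof.* For $1\le t\le n$, let $f(t)$ be the least height of a derivative $q'\beta$ of $q\alpha$ with $U_t\sim q'\beta\rho$. By induction these numbers exist and satisfy $f(1)\le c+2$ and, for $t<n$,
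$$f(t)\ge1,\qquad f(t+1)\le f(t)+1.$$
The value $f(t)$ depends only on $[U_t]$. Call a class *special* if it has rank at most $n_0$.

If $t+Tf(t)<n$, then a special class occurs in the interval $[t,t+Tf(t)]$. Otherwise, match the descent starting from a representative $q'\beta\rho$ with $|\beta|=f(t)$. By Lemma 3, its height drops within $T$ steps. After at most $f(t)$ applications of that lemma, the matching path has reached some $r\rho$ with $r\in\mathrm{Ex}(q\alpha)$. This contradicts the hypothesis.

Put $K_0=(T+1)(c+2)$ and $K_{j+1}=(T+1)(K_j+1)$. We show by induction on $j$ that $f(t)\le K_j$ whenever at most $j$ distinct special classes occur among $U_1,\dots,U_{t-1}$.

Let $u\le t$ be largest such that $u=1$ or $[U_{u-1}]$ is special. By the preceding observation, $t\le u+Tf(u)$. Hence $f(t)\le(T+1)f(u)$. If $u=1$, we are done. Otherwise let $u'\ge1$ be the first time at which the class $[U_{u-1}]$ occurs. At most $j-1$ distinct special classes occur among $U_1,\dots,U_{u'-1}$. So $f(u)\le f(u')+1\le K_{j-1}+1$, as required.

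By (B5), the number $j$ of special classes is a constant. Take $K=K_j$. ∎

**Lemma 5.** *Let $I\subseteq Q$ and $\sigma\in\Gamma^*$. If $\{[p\sigma]:p\in I\}$ has rank at most $n$, then there is a word $\hat\sigma$ of length $\mathrm{poly}(n)$ with $p\hat\sigma\sim p\sigma$ for all $p\in I$.*

*Proof.* Fix a set $\mathcal C$ and decompositions witnessing the rank. Let $\hat\sigma=X_1\cdots X_m$ be a shortest word with $p\hat\sigma\sim p\sigma$ for all $p\in I$. For $0\le i\le m$, let $\phi_i$ be the partial map
$$r\mapsto[rX_{i+1}\cdots X_m],\qquad r\in\bigcup_{p\in I}\mathrm{Ex}(pX_1\cdots X_i).$$

Each value of $\phi_i$ is the class of the end of a descent that starts in a class of $\mathcal C$. Consider the last point of that descent whose class lies in $\mathcal C$, and let $qX\rho$ be the chosen decomposition of this class. Its children lie in $\mathcal C$, so none of them occurs later. By Lemma 4, the value either lies in $\mathcal C$ or has the form $[q'\beta\rho]$ with $|\beta|\le K$.

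Thus all the values lie in one set of at most $C'n$ classes, for a constant $C'$. If $\phi_i=\phi_j$ with $i<j$, then by (P3) we could delete $X_{i+1}\cdots X_j$ from $\hat\sigma$. Hence $m<(C'n+1)^d$. ∎

### 4.3 A closure that stays small

For $n\ge2$, write $W\rhd_nW'$ if $W$ is built from $W'$ at cost $n$ and $W'$ is reachable from $W$ in at most $n$ steps. Let $\mathcal G_n$ be the least set of classes that contains all classes of rank at most $n$, and that contains $W'$ whenever it contains some $W\rhd_nW'$.

**Lemma 6.** *Every $W\in\mathcal G_n$ satisfies $\mathrm{ht}(W)\le\mathrm{poly}(n)$.*

*Proof.* Take a chain $W_0\rhd_n\dots\rhd_nW_m=W$ in which $W_0$ has rank at most $n$ and consecutive classes are distinct. Then each $W_j$ is strictly built from $W_{j+1}$. Concatenate the connecting paths, each of length between $1$ and $n$, into a path of classes $Y_0\to\dots\to Y_e$.

By induction using (B2) and (B4), a class reachable from $W_j$ in at most $i$ steps is built from $W_{j+i}$ at cost $i(n+2d)$, provided $j+i\le m$.

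Put $\ell=n(n+c)$ and consider a position $t\le e-\ell$. Let $W_j$ be the last chain element at or before position $t$. Then $W'=W_{j+n+c}$ exists and occurs at a position in $(t,t+\ell]$.

Let $qX\rho$ be a member of $Y_t$ of least height. (Its stack is nonempty, since $Y_t$ has a successor.) Its children are reachable from $W_j$ in at most $n+c$ steps. So they are built from $W'$ at cost $\mathrm{poly}(n)$.

Follow the path from $Y_t$ to $W'$, starting in $qX\rho$. There are two cases.

- The stack becomes $\rho$ at some position $t'$. Then $\mathrm{ht}(Y_{t'})<\mathrm{ht}(Y_t)$.
- Otherwise $W'=[q'\beta\rho]$ for a derivative $q'\beta$ of $qX$ with $1\le|\beta|\le\ell+1$. Then $W'$ is strictly built from the children of $qX\rho$. By (B2) and (B3), it has rank $\mathrm{poly}(n)$.

By Lemma 5, there is one bound $b=\mathrm{poly}(n)$ for $\mathrm{ht}(Y_0)$ and for $\mathrm{ht}(W')$ in the second case. So each position $t\le e-\ell$ with $\mathrm{ht}(Y_t)\le b$ is followed by a later position $t'$ with $\mathrm{ht}(Y_{t'})\le b$. Hence there is such a position beyond $e-\ell$, and $\mathrm{ht}(W)\le b+\ell$. ∎

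## 5. Certificates

Let $x,y$ be variables standing for stacks. A *tail* is an expression $\alpha x$ or $\alpha y$ with $\alpha\in\Gamma^*$, and its length is $|\alpha|$. A *term* is $p\tau$ for a state $p$ and a tail $\tau$. Its height is the length of $\tau$.

The $2d$ terms of height zero are *atoms*. Order them linearly, with the $x$-atoms below the $y$-atoms. The transitions and derivatives of $p\alpha x$ are those of $p\alpha$ with $x$ appended. Its exits are the atoms $rx$ with $r\in\mathrm{Ex}(p\alpha)$. The same conventions apply to $y$. For a set $Z$ of atoms, a *$Z$-term* is a term whose exits all lie in $Z$.

A *valuation* $w$ replaces $x$ and $y$ by stacks. A *substitution* $\theta$ replaces them by tails. We write $Uw$ and $U\theta$ for the results. A pair $(U,V)$ is *true under $w$* if $Uw\sim Vw$.

A *law* is a tuple $\lambda=(Z,\Theta,E,E')$ where

- $Z$ is a set of atoms, and $E,E'$ are non-atomic $Z$-terms;
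- $\Theta$ is a set of equations $z=H$, at most one for each $z\in Z$;
- in each equation, $H$ is a $Z$-term that is either non-atomic or an atom smaller than $z$.

The intended reading is "if $\Theta$ holds, then $E\sim E'$". An atom of $Z$ without an equation is *free*. The *dimension* of $\lambda$ is its number of free atoms. Its *size* is the greatest height of a term in it. A *witness* of $\lambda$ is a valuation under which $(E,E')$ and all equations of $\Theta$ are true.

Let $\mathcal L$ be a finite set of laws and $J$ a height bound. For each $\lambda\in\mathcal L$ we define relations $D_k^\lambda$ on the terms of height at most $J$. The relation $D_0^\lambda$ contains all pairs. The relation $D_{k+1}^\lambda$ is the least equivalence containing the following pairs, whenever their heights are at most $J$.

- **(D1)** $(z,H)$, for each equation $z=H$ of $\lambda$.
- **(D2)** $(p\alpha\tau,p\alpha\tau')$, if $\alpha\ne\varepsilon$ and $(r\tau,r\tau')\in D_k^\lambda$ for all $r\in\mathrm{Ex}(p\alpha)$.
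- **(D3)** $(E\theta,E'\theta)$, for any law $(Z,\Theta,E,E')\in\mathcal L$ and substitution $\theta$ such that $(z\theta,H\theta)\in D_k^\lambda$ for all equations $z=H$ in $\Theta$.

By monotonicity, $D_{k+1}^\lambda\subseteq D_k^\lambda$. Put $D^\lambda=\bigcap_kD_k^\lambda$.

The set $\mathcal L$ is a *certificate with bound $J$* if the following holds for every $\lambda=(Z,\Theta,E,E')\in\mathcal L$. Each transition $E\xrightarrow{a}U$ is matched by a transition $E'\xrightarrow{a}V$ with $(U,V)\in D^\lambda$, and conversely.

This property is preserved when $J$ increases. It can be checked in time elementary in $J$ and the sizes of $\mathcal L$ and the PDA.

**Lemma 7 (soundness).** *If $(Z,\Theta,E,E')$ belongs to a certificate and $\Theta$ is true under $w$, then $Ew\sim E'w$.*

*Proof.* Say that $w$ *$k$-satisfies* a law if $zw\sim_kHw$ for all its equations. We prove two statements by induction on $k$, for all laws $\lambda=(Z,\Theta,E,E')$ of the certificate and all valuations $w$ that $k$-satisfy $\lambda$:

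- $(\mathrm a_k)$ $Uw\sim_kVw$ for all $(U,V)\in D_k^\lambda$;
- $(\mathrm b_k)$ $Ew\sim_{k+1}E'w$.

Statement $(\mathrm a_0)$ is trivial. Statement $(\mathrm a_k)$ implies $(\mathrm b_k)$ by the certificate condition, because $E$ and $E'$ are non-atomic.

For $(\mathrm a_{k+1})$, it suffices to check the generating pairs. For (D1), use the assumption on $w$. For (D2), use $(\mathrm a_k)$ and (P3). For (D3), statement $(\mathrm a_k)$ shows that the composite valuation $\theta w$ $k$-satisfies the law being applied, so $(\mathrm b_k)$ applies to that law. ∎

## 6. Constructing certificates

Let the input configurations be $p_1\alpha_1$ and $p_2\alpha_2$. The *input law* is
$$(\emptyset,\ \emptyset,\ p_1\alpha_1\bot x,\ p_2\alpha_2\bot x).$$
Put $s=2c+1$. Let $B$ be the maximum of $s$, $K+c$ and the size of the input law.

A law is *initial* if its size is at most $B$ and its dimension is at most $d$. An *extension* of a law is a law obtained from it by adding zero or more equations. A *cover* is a finite set $\mathcal L$ of extensions of initial laws with this property:

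> Every witness of an initial law is a witness of some extension of that law belonging to $\mathcal L$.

The set of all initial laws is a cover. The input law has no proper extension. So if the input configurations are bisimilar, the input law belongs to every cover. Our goal is a small cover that is also a certificate.

### 6.1 What every cover derives

In this subsection, $\mathcal L$ is a cover whose laws have size at most $m$, where $m\ge B$. Fix $\lambda\in\mathcal L$ and a valuation $w$. We write $D_k$ and $D$ for $D_k^\lambda$ and $D^\lambda$, and "true" for "true under $w$".

**Lemma 8 (reduction).** *Let $(U,V)$ be true, with $U$ non-atomic and $|V|\ge s$. Suppose $J\ge\max(|U|,|V|)+m$. Then there is a set of true pairs, called leaves, such that $(U,V)\in D_{k+1}$ whenever all leaves are in $D_k$.*

*In every leaf $(U',V')$, the term $V'$ is a derivative of $V$, each exit of $U'$ is an exit of $U$ or of $V$, and one of the following holds.*

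(a) *$|U'|<|U|$ and $|V'|<|V|$.*

(b) *$U'$ is an exit of $U$, and $|V'|\le|V|+B$.*

(c) *$|V'|<|V|$, and $(U',V')=(H\theta,z\theta)$ for an equation $z=H$ of a law in $\mathcal L$ and a substitution $\theta$ whose tails have length at most $\max(|U|,|V|)$.*

*Proof.* Write $V=q\alpha\tau$, where $\alpha=\alpha'\alpha''$, $|\alpha'|=c+1$ and $|\alpha''|=c$. A *window term* is a term $q'\beta\tau$ such that $q'\beta$ is a derivative of $q\alpha$ and $|\beta|\le B$. It is *low* if $|\beta|<s$.

We build a finite tree of true pairs whose second components are window terms. The root is $(U,V)$, and it is expanded. To expand a node with first component $pX\tau'$, give it one child with first component $r\tau'$ for each $r\in\mathrm{Ex}(pX)$. As the child's second component, choose a window term that makes the pair true, and choose a low one if possible. The child is expanded in turn unless its window term is low or its first component is an atom. The unexpanded nodes are leaves of type (a) or (b).

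We must check that a suitable window term exists for each new node, say with first component $U'$. The branch to this node gives a concatenation of blocks from $Uw$ to $U'w$.

- Suppose an interior point of this descent is bisimilar to $r\alpha''\tau w$ for some $r\in\mathrm{Ex}(q\alpha')$. Consider the first block end at or after that point. It is at most $c$ steps away, so by (P2) it is matched by a window term with $|\beta|\le2c$, which is low. Nodes with a low term are not expanded, so this block end is the new node itself.
- Otherwise Lemma 4 applies with $\rho=\alpha''\tau w$. It gives a window term with $|\beta|\le K+c\le B$.

Now consider an expanded node $(pX\tau',q'\beta\tau)$ with children $(r\tau',q_r\beta_r\tau)$. Note that $|\beta|\ge s$. Form the law with
$$Z'=\{rx:r\in\mathrm{Ex}(q\alpha)\}\cup\{ry:r\in\mathrm{Ex}(pX)\},$$
$$\Theta'=\{ry=q_r\beta_rx:\ r\in\mathrm{Ex}(pX)\},\qquad E=pXy,\qquad E'=q'\beta x.$$
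Its size is at most $B$ and only $x$-atoms are free, so it is initial. Let $\theta$ map $x$ to $\tau$ and $y$ to $\tau'$. Then $\theta w$ is a witness of this law, and hence of an extension of it in $\mathcal L$.

Apply (D3) with that extension and with $\theta$. The conclusion is the pair at the node. The premises coming from $\Theta'$ are the pairs at its children. Every other premise comes from an equation $rx=H$ with $r\in\mathrm{Ex}(q\alpha)$. For each of these, declare the true pair $(H\theta,r\tau)$ a leaf of type (c). Since $H$ is a $Z'$-term, every exit of $H\theta$ is an exit of $V$ or of $pX\tau'$, and the exits of $pX\tau'$ are exits of $U$.

All terms used have height at most $J$. Since $D_{k+1}\subseteq D_k$, the lemma follows by induction up the tree. ∎

Let $o$ be the tail $\bot^sx$. Call a term *sealed* if it has the form $p\delta o$ with $\delta\in\Gamma^*$. A sealed term has height at least $s$ and has no exits. Its derivatives are sealed.

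**Lemma 9.** *Let $(U,V)$ be a true pair of terms of height at most $\ell$, where $U$ has no exits and $V$ is sealed. If $J\ge(m+1)(\ell+1)$, then $(U,V)\in D$.*

*Proof.* We prove this under the weaker height assumptions $|V|\le\ell$ and $|U|\le\ell+m(\ell-|V|)$, by strong induction on $|V|$. Lemma 8 applies. There are no leaves of type (b), since $U$ has no exits. Every other leaf satisfies the same assumptions and has a second component of smaller height. So all leaves lie in $D$, and hence so does $(U,V)$. ∎

For any law, define its *live* atoms inductively. Free atoms are live. An atom with equation $z=H$ is live if $H$ has a live exit. A $Z$-term is *live* if it has a live exit, and *ground* otherwise. Thus each ground atom has an equation with a ground right-hand side. In dimension zero, all $Z$-terms are ground.

**Lemma 10.** *Let $(Z,\Theta,E,E')$ be any law of size at most $m$, let $\Theta$ be true under $w$, and let $U$ be a $Z$-term.*

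(a) *$[Uw]$ is built from $\{[zw]:z\text{ free}\}$ at cost $d(|U|+2dm)$.*

(b) *If $U$ is ground, then $[Uw]$ has rank at most $d(|U|+2dm)$. The set $\{[zw]:z\text{ a ground atom}\}$ has rank at most $2d^2m$.*

(c) *If $U$ is live, then for some free $z$ the class $[zw]$ is reachable from $[Uw]$ in at most $c(|U|+2dm)$ steps.*

*Proof.* For (a), apply (B1) to $U$ and to the at most $2d$ non-atomic right-hand sides, and take the union of the resulting sets. An equation between atoms identifies the class of an atom with that of a smaller atom. Hence the class of each atom in $Z$ either lies in this union or is the class of a free atom.

For (b), argue in the same way using only the equations of ground atoms.

For (c), go to a live exit of $U$ and then follow the inductive definition of liveness through at most $2d$ equations. Use (P1) at each stage. ∎

**Lemma 11.** *Suppose the equations of $\lambda$ are true. There is a bound $\mathrm{poly}(\ell+m)$ such that, for every $J$ above it, all true pairs of ground terms of height at most $\ell$ lie in $D$.*

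*Proof.* Apply Lemmas 10(b) and 5 to the ground $x$-atoms, and separately to the ground $y$-atoms. This gives words $\hat\sigma,\hat\gamma$ of length $\mathrm{poly}(m)$ such that the substitution
$$\theta:\quad x\mapsto\hat\sigma o,\qquad y\mapsto\hat\gamma o$$
makes $(z,z\theta)$ true for every ground atom $z$. By (P3), $(U,U\theta)$ is true for every ground term $U$. Each $U\theta$ is sealed. Take $J$ large enough for Lemma 9 to apply to the terms $U\theta$ with $|U|\le\ell+m$.

We show by induction on $k$ that $(U,U\theta)\in D_k$ for all ground $U$ of height at most $\ell+m$. The case $k=0$ is trivial. In the step from $k$ to $k+1$, non-atomic terms are handled by (D2). Treat the atoms in increasing order. If $z=H$ is the equation of a ground atom, then $D_{k+1}$ contains

- $(z,H)$, by (D1);
- $(H,H\theta)$, by a case already treated;
- $(H\theta,z\theta)$, by Lemma 9.

So it contains $(z,z\theta)$, which completes the induction.

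For a true pair $(U,V)$ of ground terms, Lemma 9 gives $(U\theta,V\theta)\in D$. By transitivity, $(U,V)\in D$. ∎

### 6.2 Generic witnesses

For $M\ge B$, put
$$h=c(s+2dM),\qquad N=(M+1)h,\qquad n=4cd^2N,\qquad\mathcal G=\mathcal G_n.$$
By Lemma 6, there is a constant $C\ge2$, independent of $M$, such that $2N\le M^C$ and
$$\mathrm{ht}(W)+n+1\le M^C\qquad\text{for all }W\in\mathcal G.\tag{2}$$

A witness $w$ of a law $(Z,\Theta,E,E')$ of size at most $M$ is *$M$-generic* if it satisfies both of the following conditions.

- **(G1)** It is not a witness of any proper extension of size at most $2N$.
- **(G2)** No live $Z$-term $U$ of height at most $N$ has $[Uw]\in\mathcal G$.

Call an equation *final* if it has the form $z=q\delta\bot x$ with $[q\delta]\in\mathcal G$ and $|\delta|<M^C$.

**Lemma 12.** *Let $w$ be a witness of a law of size at most $M$, and suppose $w$ is not $M$-generic.*

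(a) *Then $w$ is a witness of a proper extension of size at most $M^C$.*

(b) *If the law has dimension one, then $w$ is a witness of an extension by a final equation.*

*Proof.* (a) This is immediate if (G1) fails. Suppose (G2) fails for $U$. By Lemma 10(c), for some free $z$ the class $[zw]$ is reachable from $[Uw]\in\mathcal G$ in at most $n$ steps. By (2), $zw\sim q\delta$ for some $q\delta$ with $|\delta|<M^C$. Add the equation $z=q\delta\bot x$. Its right-hand side has no exits, so it is a $Z$-term.

(b) Let $z$ be the free atom. By (2), it suffices to show $[zw]\in\mathcal G$.

If (G1) fails, then $w$ is a witness of an extension of dimension zero and size at most $2N$. By Lemma 10(b), $[zw]$ has rank at most $4d^2N\le n$.

If (G2) fails for $U$, then $[Uw]\in\mathcal G$, and $[Uw]\rhd_n[zw]$ by Lemma 10(a) and (c). ∎

**Proposition 13.** *Suppose there is a cover whose laws have size at most $M$, in which every law of dimension at least two has an $M$-generic witness. Then there is a cover whose laws have size at most $M^C$ and which is a certificate with bound $\mathrm{poly}(M)$.*

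*Proof.* Replace each law of dimension one that has no $M$-generic witness by all its extensions by a final equation. Then delete all laws without witnesses. By Lemma 12(b), the resulting set $\mathcal L$ is a cover. It has two further properties.

- Every equation in it is final or has height at most $M$.
- Every law in it either has dimension zero and a witness, or has size at most $M$ and an $M$-generic witness.

Use Section 6.1 with $m=M^C$. Choose $J=\mathrm{poly}(M)$ with $J\ge N+m$, and large enough for Lemma 11 with $\ell=N+m$.

Fix $\lambda=(Z,\Theta,E,E')\in\mathcal L$ and a witness $w$, chosen $M$-generic if the dimension is positive. Let $\mathcal S$ be the set of true pairs of $Z$-terms of height at most $h$. It suffices to prove
$$\mathcal S\subseteq D.$$
Indeed, $Ew\sim E'w$, and the successors of $E$ and $E'$ are $Z$-terms of height at most $B+1\le h$. So this inclusion gives the certificate condition for $\lambda$.

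In dimension zero the inclusion follows from Lemma 11. Assume from now on that $\lambda$ has size at most $M$ and that $w$ is $M$-generic. We first make two observations.

**(i)** *Let $z=H$ be a final equation, and let the tails of $\theta$ have length at most $N$. If $(H\theta,z\theta)$ is true and $z\theta$ is a $Z$-term, then this pair lies in $D$.*

The common class of the two terms lies in $\mathcal G$, so $z\theta$ is ground by (G2). The term $H\theta$ has no exits, so it is ground too. Apply Lemma 11.

**(ii)** *A true pair $(U,V)$ of $Z$-terms of height at most $N$, one of which has height less than $s$, lies in $D\cup\mathcal S$.*

If either term is ground, the common class lies in $\mathcal G$ by Lemma 10(b). Then both terms are ground by (G2), and Lemma 11 applies.

Otherwise both are live. Say $|V|<s$. By Lemma 10(c), for some free $z$ the class $[zw]$ is reachable from $[Vw]=[Uw]$ in at most $h$ steps. Suppose $|U|>h$. Following this path from $U$ gives a non-atomic $Z$-term $H$ with $Hw\sim zw$ and $|H|\le N+h\le2N$. This contradicts (G1). So $|U|\le h$, and the pair lies in $\mathcal S$.

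We now prove $\mathcal S\subseteq D_k$ by induction on $k$. The case $k=0$ is trivial. Assume the inclusion for $k$.

**Claim.** *Let $(U,V)$ be a true pair of $Z$-terms with*
$$|V|\le h,\qquad|U|\le h+M(h-|V|).\tag{3}$$
*Then $(U,V)\in D_k$. If $U$ is non-atomic and $|V|\ge s$, then $(U,V)\in D_{k+1}$.*

We prove the claim by strong induction on $|V|$. Both heights are at most $N$. If $U$ is an atom or $|V|<s$, use (ii). Otherwise apply Lemma 8. Its leaves are true pairs of $Z$-terms, and each lies in $D_k$:

- A leaf of type (a) satisfies (3) with a lower second component.
- A leaf of type (b) is covered by (ii), because $h+B\le N$.
- A leaf of type (c) from an equation of height at most $M$ satisfies (3) with a lower second component. Indeed, $|V'|\le|V|-1$ and $|U'|\le M+h+M(h-|V|)$.
- A leaf of type (c) from a final equation is covered by (i).

Thus $(U,V)\in D_{k+1}\subseteq D_k$, which proves the claim.

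Now take any $(U,V)\in\mathcal S$. We show that it lies in $D_{k+1}$. By (D1), we may repeatedly replace a side that is a non-free atom by the right-hand side of its equation. This terminates because of the order on atoms, and the pair stays in $\mathcal S$. Three cases remain.

1. *One side is a free atom.* By (G1), the other side is neither non-atomic nor a different free atom. So the two sides are equal.
2. *Both sides are non-atomic, and one has height at least $s$.* Apply the claim, exchanging the sides if necessary.
3. *Both sides are non-atomic and have height less than $s$.* The law $\lambda$ extends an initial law $(Z,\Theta_0,E,E')$. Then $(Z,\Theta_0,U,V)$ is also initial, and $w$ is a witness of it. Hence $w$ is a witness of an extension of it in $\mathcal L$. Each equation of that extension either is a pair in $\mathcal S\subseteq D_k$, or is final and lies in $D$ by (i). Apply (D3) with the identity substitution.

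This proves $\mathcal S\subseteq D_{k+1}$. ∎

## 7. The upper bound

Start with $M=B$ and the cover consisting of all initial laws. Repeat the following step as long as possible.

> Choose a law of dimension at least two that has no $M$-generic witness. Replace it by all its proper extensions of size at most $M^C$. Then replace $M$ by $M^C$.

By Lemma 12(a), the current set is always a cover whose laws have size at most $M$. If the process stops, Proposition 13 applies. The process serves only to bound the size of a certificate, so it need not be effective.

**Lemma 14.** *The process stops. For an input of size $\nu$, the final value of $M$ is elementary in $\nu$ if $d=2$. If $d\ge3$, it is at most $F_d(e(\nu))$ for an elementary function $e$.*

*Proof.* At any stage, let $\mu$ be the maximum of $M$, $C$, $|\Gamma|$ and the number of all laws of size at most $M$. Initially $\mu$ is elementary in $\nu$.

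After at most $\mu$ further steps, $M$ is at most $\mu^{\mu^\mu}$. So there is a fixed increasing elementary function $g_2$, with $g_2(\mu)\ge\mu$, such that any sequence of at most $\mu$ steps raises $\mu$ to at most $g_2(\mu)$. Define
$$g_{j+1}(\mu)=g_j^{(2\mu+1)}(\mu).$$

A *$j$-run* is a sequence of consecutive steps, each removing a law of dimension at most $j$. Such steps create only laws of dimension less than $j$. So a $j$-run starting at value $\mu$ contains at most $\mu$ steps that remove a law of dimension exactly $j$.

We show by induction on $j\geq 2$ that such a run is finite and ends at a value of at most $g_j(\mu)$. A $2$-run has at most $\mu$ steps, which gives the base case. A $(j+1)$-run consists of at most $\mu$ single steps and at most $\mu+1$ $j$-runs. Each of these pieces raises the current value by at most one application of $g_j$. This gives the induction step.

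Initial laws have dimension at most $d$, so the whole process is a $d$-run. This settles the case $d=2$.

The function $g_2$ is bounded by a fixed iterate of $F_2$. If $g_j\le F_j^{(k)}$, then
$$g_{j+1}(\mu)\le F_j^{(k(2\mu+1))}(\mu)\le F_{j+1}\big(k(2\mu+1)\big).$$
The right-hand side is in turn bounded by a fixed iterate of $F_{j+1}$. So the displayed inequality holds for every $j\ge2$, with $k$ depending on $j$. Taking $j=d-1$ proves the lemma. ∎

**The algorithm.** For $d\ge3$, every elementary function is bounded by a fixed iterate of $F_{d-1}$, and
$$F_{d-1}^{(k)}(F_d(t))\le F_d(t+k).$$
So bounds of the form $F_d(e(\nu))$, with $e$ elementary, are closed under applying elementary functions.

By Lemma 14 and Proposition 13, there is therefore a bound $J(\nu)$ such that some cover consists of laws of size at most $J(\nu)$ and is a certificate with bound $J(\nu)$. For $d=2$ we can take $J$ elementary. For $d\ge3$ we can take $J(\nu)=F_d(e'(\nu))$ with $e'$ elementary.

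The algorithm computes $J(\nu)$ and enumerates all sets of laws of size at most $J(\nu)$. It accepts if one of them contains the input law and is a certificate with bound $J(\nu)$.

If it accepts, the input configurations are bisimilar by Lemma 7, since the input law has no equations. Conversely, if they are bisimilar, the input law belongs to every cover, so the algorithm accepts.

The running time is elementary in $J(\nu)$ and $\nu$. Hence $\mathrm{Bis}_2$ is elementary, and $\mathrm{Bis}_d\in\mathbf F_d$ for $d\ge3$. Together with Section 3, this proves the Main Theorem. ∎
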